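# The intermediate scattering function for a corrugated surface in the presence of slow memory friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the long-time intermediate scattering function of a particle obeying the Generalised Langevin Equation in a one-dimensional periodic potential, in the limit of long memory. The barrier height and friction strength are arbitrary, the kernel is any positive sum of exponentials, and the result is uniform in the momentum transfer. On a flat surface, Townsend and Ward found that memory exponentially suppresses the amplitude of the long-time tail but leaves its decay rate unchanged. We prove that corrugation exchanges these roles. The amplitude stays bounded away from zero throughout the first Brillouin zone, while the decay rate becomes proportional to the square of the cutoff frequency. The diffusion coefficient tends to its flat surface value multiplied by the equilibrium probability that the particle has enough energy to cross the barrier.

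## 1. Introduction

An adsorbate exchanges energy with its substrate through friction and noise, and neither acts instantaneously. The standard classical description is the Generalised Langevin Equation (GLE),

$$m\ddot x(t)=-V'(x)-\int_0^t m\gamma(t-t')\dot x(t')\,dt'+F(t),\tag{1}$$

where $F$ is a centred Gaussian force with $\langle F(t)F(t')\rangle=mk_BT\gamma(|t-t'|)$. Helium-3 surface spin echo experiments [1] probe this motion through the equilibrium intermediate scattering function (ISF), or line shape,

$$I(K,t)=\big\langle e^{iK[x(t)-x(0)]}\big\rangle,\tag{2}$$

where $K$ is the momentum transfer.

Townsend and Ward [2] evaluated (2) for $V=0$ and $\gamma(t)=\gamma\omega_ce^{-\omega_ct}$. At long times their closed form becomes $Ae^{-\Gamma t}$, with

$$\Gamma=D_0K^2,\qquad A=\exp\Big[D_0K^2\Big(\frac1\gamma-\frac1{\omega_c}\Big)\Big],\qquad D_0=\frac{k_BT}{m\gamma}.\tag{3}$$

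The rate and the diffusion coefficient $D=D_0$ do not depend on the cutoff frequency $\omega_c$, whereas the amplitude is exponentially small in $1/\omega_c$. They proposed this sensitivity as a route to measuring the kernel. They also expected $D$ to vary with $\omega_c$ in a periodic potential, but left that case open. Later analytical line shapes include a quantum version of the flat surface result [3] and results for lattice jump models [4].

The GLE in a periodic potential has been studied numerically [5] and by analogue simulation [6]. Ottobre and Pavliotis proved that the motion is diffusive [7]. Pavliotis, Stoltz and Vaes [8] bounded the equilibration rate below by a multiple of $\min(\gamma,1/\gamma,\gamma\omega_c^2)$, in reduced units. They also analysed $D$ in the short-memory and overdamped limits and, formally, in the underdamped limit. In rate theory, energy diffusion with memory is well established [9, 10]. Long memory is known to slow barrier crossing [11], with an $\omega_c^{-2}$ law for the crossing time supported by simulation and approximate theory [12, 13]. To our knowledge, neither the ISF nor $D$ has been determined for a corrugated surface as $\omega_c\to0$ at fixed friction.

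Our aim is to determine $A$, $\Gamma$ and $D$ in that limit, where the effect in (3) is strongest. We make no weak corrugation, high barrier or Gaussian approximation. The derivation adapts three existing ideas: averaging with first integrals [14, 15], Hérau's time-weighted smoothing functional [16, 8], and the enhancement of dissipation by a conservative flow [17]. Section 2 states and proves the result, and Section 3 compares it with (3).

## 2. Analytical results

### 2.1. Extended phase space formulation

In this section we set $m=k_BT=1$. Let $V$ be real analytic with period $a$, with one minimum and one maximum per period, both non-degenerate. We take $\min V=0$ and $\max V=V_b>0$, and place the maxima at the edges of the cell $|x|\le a/2$. The kernel is a finite sum

$$\gamma(t)=\gamma\omega_c\sum_jc_j^2e^{-b_j\omega_ct},\qquad b_j>0,\qquad\sum_jc_j^2=\sum_j\frac{c_j^2}{b_j}=1.\tag{4}$$

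Every positive sum of exponentials can be normalised in this way. Define

$$\epsilon^2=\gamma\omega_c,\qquad\eta=\gamma\omega_c^2,\qquad\sigma=\sum_jb_jc_j^2,\qquad B=\mathrm{diag}(b_j).$$

Then $|\dot\gamma(0^+)|=\sigma\eta$, and a single exponential has $\sigma=1$.

By the *slow memory limit* we mean $\omega_c\to0$ and $\epsilon\to0$, with $V$, $b_j$ and $c_j$ fixed. This includes $\omega_c\to0$ at any fixed $\gamma$. We assume $\epsilon,\omega_c\le1$, and constants $C$ never depend on $\gamma$, $\omega_c$ or $K$.

Equation (1) has the usual Markovian representation [18, 7]

$$dx=v\,dt,\quad dv=(-V'+\epsilon\,c\cdot z)\,dt,\quad dz=-(\epsilon cv+\omega_cBz)\,dt+\sqrt{2\omega_cB}\,dW.\tag{5}$$

Its equilibrium probability measure on the cell is $\mu\propto e^{-H-|z|^2/2}$, where $H=v^2/2+V(x)$. Its generator is

$$L=L_\epsilon+\omega_c\sum_jb_j(\partial_{z_j}^2-z_j\partial_{z_j}),\qquad L_\epsilon=L_0+\epsilon(c\cdot z\,\partial_v-v\,c\cdot\nabla_z),\qquad L_0=v\partial_x-V'\partial_v .$$

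From here on, $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\mu)$, antilinear in its first argument.

Write $K=G+q$, where $G$ is a reciprocal lattice vector and $|q|\le\pi/a$. Functions on the cell are extended by the Bloch condition $u(x+a)=e^{iqa}u(x)$. On these functions $L_\epsilon$ is antisymmetric, $P_t=e^{tL}$ is a contraction, and

$$I(K,t)=\langle e^{iKx},P_te^{iKx}\rangle.\tag{6}$$

For $u(t)=P_tf$ put $w=\epsilon^{-1}\nabla_zu$. Integration by parts gives

$$\frac d{dt}\|u\|^2=-2\eta\langle w,Bw\rangle,\qquad\frac d{dt}\langle\psi,u\rangle=-\langle L_\epsilon\psi,u\rangle-\eta\langle\epsilon^{-1}\nabla_z\psi,Bw\rangle,\tag{7}$$

for smooth Bloch functions $\psi$ whose derivatives grow at most polynomially.

Let $\theta(x,v)$ be a smooth Bloch function with bounded support in $v$. Take $\psi=\theta$ and $\psi=z_j\theta$ in (7), and use $\langle z_j\psi,u\rangle=\langle\partial_{z_j}\psi,u\rangle+\epsilon\langle\psi,w_j\rangle$. This yields

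$$\frac d{dt}\langle\theta,u\rangle=-\langle L_0\theta,u\rangle-\epsilon^2\langle\partial_v\theta,c\cdot w\rangle,\tag{8}$$

$$\frac d{dt}\langle\theta,w_j\rangle=-\langle L_0\theta,w_j\rangle+c_j\langle(v-\partial_v)\theta,u\rangle+O\big((\epsilon+\omega_c)\|w\|\big).\tag{9}$$

Note that $\langle(v-\partial_v)\theta,u\rangle=\langle\theta,\partial_vu\rangle$.

### 2.2. Energy diffusion formulation

Orbits of $L_0$ are *trapped* if $H<V_b$ and *running* if $H>V_b$. Let $\mathcal T(E)$ be the period of the trapped orbit of energy $E$, or the time a running orbit takes to cross a cell. On a trapped orbit, let $x_E$ and $s^2(E)$ be the time average and variance of $x$. With $Z$ the integral of $e^{-H}$ over the cell and over $v$, define

$$n(E)=\frac{\mathcal T(E)e^{-E}}Z,\qquad N(E)=\int_0^En\,dE',\qquad J(E)=\sigma n(E)s^2(E).$$

The equilibrium probability of running is

$$p=1-N(V_b)=\frac{\int e^{-V}\,\mathrm{erfc}\sqrt{V_b-V}\;dx}{\int e^{-V}dx}.\tag{10}$$

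Consider functions that equal $g(H)$ on the trapped region and a constant on the running region. They form the space $L^2(\nu)$, where $\nu=n\,dE+p\,\delta_{V_b}$. For real $\kappa$, let $\Lambda_\kappa$ be the self-adjoint operator on this space with quadratic form

$$\mathcal E_\kappa(h,g)=\int_0^{V_b}J\,\overline{h'}g'\,dE+p\kappa^2\,\overline{h(V_b)}\,g(V_b).\tag{11}$$

The form domain consists of the locally absolutely continuous functions on $(0,V_b]$ for which the integral is finite. For $|\kappa|=\infty$ we impose $g(V_b)=0$ and omit the last term. Let $\Pi_\kappa$ be the orthogonal projection of $L^2(\mu)$ onto the closure of the form domain. The eigenvalue problem is

$$-(J\phi')'=\lambda n\phi,\qquad J\phi'\big|_{0}=0,\qquad J\phi'\big|_{V_b}=p(\lambda-\kappa^2)\phi(V_b).\tag{12}$$

For $\kappa\ne0$ the inverse operator is explicit:

$$(\Lambda_\kappa^{-1}f)(E)=\frac1{p\kappa^2}\int f\,d\nu+\int_E^{V_b}\frac{dE'}{J(E')}\int_0^{E'}fn\,dE''.\tag{13}$$

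The two terms are positive operators with traces $1/(p\kappa^2)$ and $\tau_+$, where

$$\tau_+=\int_0^{V_b}\frac NJ\,dE,\qquad\tau_-=\int_0^{V_b}\frac{N^2}J\,dE .$$

Both integrals are finite, because $N$ and $J$ are of order $E$ near zero and $J$ is bounded below away from zero.

The spectrum is therefore discrete, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$ and normalised eigenfunctions $\phi_k$. The same holds at $\kappa=0$, since $\Lambda_\kappa-\Lambda_0$ is $\kappa^2$ times the indicator of the running region. The kernel of (13) is positive, so $\lambda_1$ is simple and $\phi_1$ is positive on the trapped region. At $\kappa=0$ we have simply $\phi_1=1$. Bounding the largest eigenvalue of (13) below by its expectation in the state $1$, and above by its trace, gives

$$\frac1{p\kappa^2}+\tau_-\le\frac1{\lambda_1(\kappa)}\le\frac1{p\kappa^2}+\tau_+.\tag{14}$$

For $\tau>0$, the compact operator $U_\kappa(\tau)=e^{-\tau\Lambda_\kappa}\Pi_\kappa$ is norm continuous in $\kappa\in[-\infty,\infty]$. At finite $\kappa$ this follows from the bounded perturbation just noted, and at infinity it follows from (13). Hence $\phi_1$ is continuous in $\kappa$, and $\lambda_2-\lambda_1\ge3\Delta$ for some $\Delta>0$ independent of $\kappa$.

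**Main result.** *Set $\kappa=q/\epsilon^2$. The following statements hold in the slow memory limit.*

*(a) For every $\delta>0$, uniformly in $K\in\mathbb R$ and $t\ge\delta/\eta$,*

$$I(K,t)=\sum_k|\langle\phi_k,e^{iKx}\rangle|^2\,e^{-\lambda_k(\kappa)\eta t}+o(1).\tag{15}$$

*(b) Once $\omega_c$ and $\epsilon$ are small enough, there are real $A(K)$ and $\Gamma(K)$ such that, for all $K$ and $t\ge0$,*

$$|I(K,t)-Ae^{-\Gamma t}|\le Ce^{-(\Gamma+\Delta\eta)t}.\tag{16}$$

*Uniformly in $K$,*

$$\Gamma=[1+o(1)]\,\eta\lambda_1(\kappa),\qquad A=|\langle\phi_1,e^{iKx}\rangle|^2+o(1).\tag{17}$$

*(c) The amplitude $A(K)$ is bounded below by a positive constant on $|K|\le\pi/a$.*

*(d) The diffusion coefficient satisfies $D/D_0\to p$.*

We will deduce all four statements from convergence in operator norm,

$$\sup_{|q|\le\pi/a}\big\|P_{\tau/\eta}-U_{q/\epsilon^2}(\tau)\big\|\to0,\tag{18}$$

locally uniformly in $\tau>0$. Sections 2.3–2.5 establish (18).

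### 2.3. Smoothing by the noise

Write $[u]^2=\|\partial_xu\|^2+\|\partial_vu\|^2+\epsilon^{-2}\|\nabla_zu\|^2$. We first show that there is a fixed $t_0>0$ for which

$$\eta\,[P_{t_0}f]^2\le C\big(\|f\|^2-\|P_{t_0}f\|^2\big).\tag{19}$$

By density we may take $f$ smooth with bounded derivatives. Put $X=(X_1,X_2,X_3)=(w,\,t\partial_vu,\,t^2\partial_xu)$. Differentiating $\partial_tu=Lu$ gives

$$\partial_tX=LX+t^{-1}MX-(\omega_cBX_1,\ t\epsilon^2c\cdot X_1,\ tV''X_2),\qquad MX=(cX_2,\ X_2+X_3,\ 2X_3).$$

Let $M'=M+\frac12$, and let $E_1$ project onto the first block. A solution of $\dot X=M'X$ with $X_1\equiv0$ has $X_2\equiv0$, and then $X_3\equiv0$. The pair $(M',E_1)$ is thus observable, so $M'-YE_1$ is stable for some real matrix $Y$. The Lyapunov equation for this stable matrix supplies a constant $Q>0$ with

$$QM'+M'^{\mathsf T}Q\le-1+CE_1 .$$

Since $L$ is dissipative and acts componentwise, for $t\le1$ we have

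$$\frac d{dt}\big(t\langle X,QX\rangle\big)\le C\|w\|^2-(1-Ct)\|X\|^2 .$$

Choose $t_0\le1$ with $Ct_0\le1$ and integrate over $[0,t_0]$. The first identity in (7) then gives (19).

### 2.4. Motion on the slow timescale

Take any sequence of parameters approaching the slow memory limit, with $q\to q_*$ and $\kappa\to\kappa_*\in[-\infty,\infty]$. Take initial data $f$ with $\|f\|\le1$ converging weakly to $f_*$. We claim that

$$\Pi_{\kappa_*}u(\tau/\eta)\rightharpoonup U_{\kappa_*}(\tau)f_*\tag{20}$$

weakly, and locally uniformly in $\tau\ge0$.

In the slow time $\tau=\eta t$, equation (7) bounds $\int_0^\infty\|w\|^2d\tau$. Integrating (19) bounds $\int_{\eta t_0}^\infty[u]^2d\tau$. Along a subsequence, $u$ and $w$ therefore have weak limits in space and slow time. The limit $u_0$ of $u$ is independent of $z$, and belongs to the Sobolev space $H^1(\mu)$ for almost every $\tau$. Let $w_0$ be the $z$-average of the limit of $w$.

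Insert $\theta=e^{iqx}\times(\text{a fixed periodic function})$ into (8) and (9). Since $d/dt=\eta\,d/d\tau$, the limiting equations are

$$L_0u_0=0,\qquad L_0w_0=-c\,\partial_vu_0.\tag{21}$$

On the trapped region it follows that $u_0=g(H)$. Because $\partial_vu_0=L_0(xg'(H))$, we also obtain

$$w_0=-c\,(x-x_E)\,g'(H)+k(H)\tag{22}$$

for some vector function $k$. The two terms are orthogonal, so $\int J|g'|^2dE\le\sigma\|w_0\|^2$.

On the running region, $u_0$ is constant along orbits and satisfies the Bloch condition. It therefore vanishes if $q_*\ne0$. If $q_*=0$, it equals $g_\pm(H)$ for the two directions of travel. Choose

$$\theta=e^{iqx}h(H)\mathbf 1_{\pm v>0},\qquad h\in C_c^\infty(V_b,\infty)\ \text{real}.\tag{23}$$

Then $L_0\theta=iqv\theta$, and (8) divided by $\epsilon^2$ reads

$$\omega_c\frac d{d\tau}\langle\theta,u\rangle=i\kappa\langle v\theta,u\rangle-\langle\partial_v\theta,c\cdot w\rangle.\tag{24}$$

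If $|\kappa_*|=\infty$, dividing (24) by $\kappa$ shows that $g_\pm=0$.

If $\kappa_*$ is finite, we average the second equation of (21) over a running orbit. The mean velocity is non-zero, so $g_\pm'=0$. It follows that $c\cdot w_0$ is a function $W_\pm(H)$, and the limit of (24) is

$$i\kappa_*g_\pm\int he^{-E}dE=\int h'W_\pm e^{-E}dE .$$

Thus $W_\pm=i\kappa_*g_\pm+\text{const}\cdot e^E$. Square integrability forces the constant to vanish.

In every case, the traces of the $H^1$ function $u_0$ agree across the separatrix. Hence $g_\pm=g(V_b)$, and $g$ lies in the form domain of $\Lambda_{\kappa_*}$.

To find the equation for $g$, we test (7) with exact first integrals of $L_\epsilon$. Direct differentiation shows that $L_\epsilon$ annihilates

$$\mathbf Y=z+\epsilon cx,\qquad H_\epsilon=H-\epsilon x\,c\cdot z-\tfrac12\epsilon^2x^2,\qquad y=x+\epsilon^{-1}\alpha\cdot z,\tag{25}$$

where $\alpha=B^{-1}c$, so that $\alpha\cdot c=1$.

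Let $h$ belong to the form domain with $h'\in C_c^\infty(0,V_b)$, extended by constants outside that interval. Such functions are dense in the form norm, because Cauchy–Schwarz gives $\|h-h(V_b)\|^2\le\tau_+\int J|h'|^2dE$. Let $\beta\in C_c^\infty(0,V_b)$ be vector valued, and let $\chi$ be a smooth, compactly supported cutoff equal to one near the origin. On the cell, set

$$\psi=h(V_b)e^{iqy}+\chi(\sqrt\epsilon\,\mathbf Y)\big[h(H_\epsilon)-h(V_b)+\epsilon\,\mathbf Y\cdot\beta(H_\epsilon)\big].\tag{26}$$

On the support of $\chi$ we have $|H-H_\epsilon|\le C\sqrt\epsilon$. For small $\epsilon$, the second term therefore vanishes near the cell edges. So $\psi$ is a smooth Bloch function with $L_\epsilon\psi=0$. In $L^2(\mu)$,

$$\psi\to h(H),\qquad\epsilon^{-1}\nabla_z\psi\to i\kappa_*\alpha\,h(V_b)-c\,x\,h'(H)+\beta(H).\tag{27}$$

The terms containing $h(V_b)$ are absent when $|\kappa_*|=\infty$. The derivative of $\chi$ does not contribute, since its support has Gaussian measure exponentially small in $1/\epsilon$. Equation (7) becomes

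$$\langle\psi,u(\tau/\eta)\rangle=\langle\psi,f\rangle-\int_0^\tau\langle\epsilon^{-1}\nabla_z\psi,Bw\rangle\,d\tau'.\tag{28}$$

First take $h=0$. The limit of (28) gives $\langle\beta(H),Bw_0\rangle=0$ for every $\beta$, so $k=0$ in (22).

Next take $\beta=0$. We have $B\alpha=c$ and $c\cdot Bc=\sigma$, and on the running region $c\cdot w_0=i\kappa_*g(V_b)$. The limiting integrand in (28) is therefore exactly $\mathcal E_{\kappa_*}(h,g)$, and

$$\langle h,g(\tau)\rangle=\langle h,f_*\rangle-\int_0^\tau\mathcal E_{\kappa_*}(h,g)\,d\tau'.$$

By density we may take $h=\phi_k$, which shows that $g(\tau)=U_{\kappa_*}(\tau)f_*$. The limit does not depend on the subsequence. The right side of (28) is equicontinuous in $\tau$ by Cauchy–Schwarz, so (20) follows.

### 2.5. Decay of the remaining modes

Weak convergence alone would allow oscillations to persist in the line shape. We now exclude them.

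Fix $0<\delta<\tau$, and let $t_1$ minimise $\|u(t)\|^2+2\eta t/\delta$ over $t\ge(\tau-\delta)/\eta$. Then $\eta t_1\le\tau-\delta/2$, and

$$\|u(t_1)\|^2-\|u(t_1+r)\|^2\le2\eta r/\delta\qquad(r\ge0).$$

Put $\tilde u(r)=u(t_1+t_0+r)$, and define $\tilde w$ similarly. With constants now depending on $\delta$, (19) gives

$$[\tilde u(0)]\le C,\qquad\int_0^R[\tilde u(r)]^2dr\le C(1+R)\quad\text{for all }R>0.\tag{29}$$

The embedding $H^1(\mu)\subset L^2(\mu)$ is compact. Along a subsequence, $\tilde u(0)$ therefore converges strongly to some $\xi\in H^1(\mu)$ that is independent of $z$. We show that $\xi=\Pi_{\kappa_*}\xi$.

On each of the three families of orbits, use coordinates $(E,\zeta)$. Here $\zeta$ is the time along the orbit, measured from a smooth section, divided by $\mathcal T(E)$. A complete set of Bloch modes on an orbit is $e^{i\Theta\zeta}$. The values are $\Theta=2\pi l$ on trapped orbits and $\Theta=2\pi l\pm qa$ on running orbits, with $l$ an integer.

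The function $\mathcal T$ is analytic on each family and diverges at $V_b$, so $\mathcal T'$ has only isolated zeros there. Let $h$ be smooth and compactly supported away from these zeros and from $0$ and $V_b$. The function

$$\theta_r=h(E)\exp\big[i\Theta\big(\zeta+r/\mathcal T(E)\big)\big]$$

satisfies $\partial_r\theta_r=L_0\theta_r$. For fixed $l$, (8) and (29) give

$$|\langle\theta_r,\tilde u(r)\rangle-\langle\theta_0,\tilde u(0)\rangle|\le C\epsilon^2(1+|\Theta|r)(1+r).\tag{30}$$

One integration by parts in $E$, at fixed $\zeta$, gives

$$|\langle\theta_r,\tilde u(r)\rangle|\le\frac{C(1+[\tilde u(r)])}{|\Theta|r}.$$

For large $R$, (29) provides some $r\in[R/|\Theta|,\,2R/|\Theta|]$ with $[\tilde u(r)]\le C$. Hence

$$|\langle\theta_0,\tilde u(0)\rangle|\le\frac CR+C\epsilon^2R^2\Big(1+\frac1{|\Theta|}\Big).$$

Take the slow memory limit, and then let $R\to\infty$. Every mode of $\xi$ for which $|\Theta|/\epsilon^2\to\infty$ vanishes. This removes all modes with $l\ne0$. If $|\kappa_*|=\infty$, it also removes the running modes with $l=0$, so that $\xi=\Pi_{\kappa_*}\xi$.

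If $\kappa_*$ is finite, then $q\to0$ and $\xi$ is constant along orbits. Applying (30) at fixed $r$ shows that $\tilde u(r)\rightharpoonup\xi$. Integrate (9) with the test function (23), for which $L_0\theta=O(\epsilon^2)$. Locally uniformly in $r$,

$$\langle\theta,\tilde w_j(r)\rangle-\langle\theta,\tilde w_j(0)\rangle=c_j\,r\,\langle\theta,\partial_v\xi\rangle+o(1).$$

By (29), the left side is bounded independently of $R$ at some $r\in[R,2R]$. Letting $R\to\infty$ shows that $\xi$ is constant on each running family. Matching traces at the separatrix makes the two constants equal, so again $\xi=\Pi_{\kappa_*}\xi$.

By (20), $\xi=U_{\kappa_*}(\tau')f_*$ for some $\tau'\ge\tau-\delta$. Since norms decrease with time,

$$\limsup\|u(\tau/\eta)\|\le\|U_{\kappa_*}(\tau-\delta)f_*\|.$$

Letting $\delta\to0$ and using (20) again, we find that $u(\tau/\eta)\to U_{\kappa_*}(\tau)f_*$ strongly. The argument is unchanged if $\tau$ varies along the sequence and has a positive limit.

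If (18) failed, it would fail along a sequence of unit vectors $f$. We could extract a subsequence on which $q$, $\kappa$ and $\tau$ converge and $f$ converges weakly. Compactness and norm continuity give $U_\kappa(\tau)f\to U_{\kappa_*}(\tau)f_*$ strongly, and we have just shown that $P_{\tau/\eta}f$ has the same limit. This contradiction proves (18).

### 2.6. Long-time tail and diffusion coefficient

The self-adjoint operator $U_\kappa(1)$ has a simple eigenvalue $e^{-\lambda_1}\ge e^{-\lambda_1(\infty)}$. The rest of its spectrum lies in $[0,e^{-\lambda_1-3\Delta}]$. By (18) and the stability of isolated eigenvalues [19], $P_{1/\eta}$ has exactly one simple eigenvalue outside the circle of radius $e^{-\lambda_1-2\Delta}$, and its resolvent is uniformly bounded on that circle. The corresponding projection $\mathcal P$ approaches the orthogonal projection onto $\phi_1$, uniformly in $q$.

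On the range of $\mathcal P$, the semigroup acts as $e^{-\Gamma t}$. The reflection $v\to-v$ conjugates $P_t$ to its adjoint. This makes $I$ real, and simplicity of the eigenvalue makes $\Gamma$ real. Cauchy's formula on the circle gives

$$\|P_t(1-\mathcal P)\|\le Ce^{-(\lambda_1+2\Delta)\eta t}.$$

With $A=\langle e^{iKx},\mathcal Pe^{iKx}\rangle$, we obtain (16), the amplitude in (17), and $\Gamma/\eta-\lambda_1\to0$ uniformly.

For $|K|\le\pi/a$, positivity of $\phi_1$ gives

$$\mathrm{Re}\,\langle\phi_1,e^{iKx}\rangle\ge\int\phi_1\cos(\pi x/a)\,d\mu>0 .$$

The integral is continuous in $\kappa\in[-\infty,\infty]$, so it has a positive minimum. This proves (c).

It remains to control the relative error in $\Gamma$ as $\kappa\to0$. For complex $\kappa$, let $\tilde P_t(\kappa)$ be the evolution of periodic functions weighted by $\exp(i\epsilon^2\kappa[y(t)-y(0)])$, with $y$ as in (25). For real $\kappa$ it is unitarily equivalent to $P_t$ at $q=\epsilon^2\kappa$. Since $L_\epsilon y=0$ and $\alpha\cdot B\alpha=1$, its generator $\tilde L$ satisfies

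$$\mathrm{Re}\langle f,\tilde Lf\rangle=-\eta\sum_jb_j\big\|(\epsilon^{-1}\partial_{z_j}+i\alpha_j\mathrm{Re}\,\kappa)f\big\|^2+\eta(\mathrm{Im}\,\kappa)^2\|f\|^2 .$$

Thus $\tilde P_{1/\eta}(\kappa)$ is entire in $\kappa$, with norm at most $e^{(\mathrm{Im}\,\kappa)^2}$. Cauchy's estimate gives $\|\tilde P_{1/\eta}(\kappa)-\tilde P_{1/\eta}(0)\|\le C|\kappa|$ for $|\kappa|\le1$.

The leading eigenvalue, written $e^{-\lambda(\kappa)}$, therefore remains isolated on a disc that is independent of $\gamma$ and $\omega_c$. On that disc $\lambda$ is analytic and uniformly bounded. For real $\kappa$ we have $\lambda=\Gamma/\eta\ge0$, and $\lambda(0)=0$, so $\lambda'(0)=0$. By Vitali's theorem, $\lambda(\kappa)/\kappa^2\to\lambda_1(\kappa)/\kappa^2$ uniformly near zero. By (14), the limit equals $p$ at $\kappa=0$. This completes (17).

Statement (a) now follows from (18) on bounded ranges of $\eta t$, and from (16) and (17) at larger times.

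Finally, for integer $\tau$ and uniformly on the disc,

$$\langle1,\tilde P_{\tau/\eta}(\kappa)1\rangle=a_0(\kappa)e^{-\lambda(\kappa)\tau}+O(e^{-\Delta\tau}),$$

where $a_0$ is analytic and $a_0(0)=1$. Differentiating twice at $\kappa=0$ gives

$$\epsilon^4\big\langle[y(\tau/\eta)-y(0)]^2\big\rangle=\lambda''(0)\,\tau+O(1).$$

The difference $x-y$ is stationary, so $x$ and $y$ have the same diffusion coefficient. Hence $\gamma D=\lambda''(0)/2\to p$, which proves (d).

## 3. Comparison with the flat surface

We now restore physical units. The limiting diffusion coefficient is

$$D\simeq\frac{k_BT}{m\gamma}\;\frac{\int e^{-V/k_BT}\,\mathrm{erfc}\sqrt{(V_b-V)/k_BT}\;dx}{\int e^{-V/k_BT}dx}.\tag{31}$$

It depends on the kernel only through its integral $\gamma$. For $V=V_b\sin^2(\pi x/a)$, expanding the error function gives

$$p=1-\frac4{\pi^{3/2}}\sqrt{\frac{V_b}{k_BT}}+O\big((V_b/k_BT)^{3/2}\big).$$

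The correction is non-analytic in the corrugation, so no expansion in powers of $V$ could produce it. A barrier of only $0.1\,k_BT$ lowers $D$ by more than a fifth.

The decay rate is bracketed by (14). Up to factors $1+o(1)$,

$$\frac1{Dq^2}+t_-\le\frac1\Gamma\le\frac1{Dq^2}+t_+,\tag{32}$$

where

$$t_+=\frac1{mk_BT|\dot\gamma(0^+)|}\int_0^{V_b}\frac{N\,dE}{ns^2},\qquad t_-=\frac1{mk_BT|\dot\gamma(0^+)|}\int_0^{V_b}\frac{N^2\,dE}{ns^2}.$$

For high barriers, both integrals are dominated by energies at which $N\simeq1$. The bounds then agree to leading order, and $\Gamma\simeq Dq^2/(1+Dq^2t_+)$. This is the form that Singwi and Sjölander [20] obtained from a phenomenological model of alternating oscillation and diffusion. Here it arises from the GLE, with both parameters determined, in place of the sinusoidal dependence of nearest-neighbour hopping [21].

At any fixed $K$ off the reciprocal lattice, $|\kappa|\to\infty$. For the exponential kernel and fixed $0<|K|\le\pi/a$, the two surfaces then compare as follows.

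| Quantity | Flat surface [2] | Corrugated surface, $\omega_c\to0$ |
|---|---|---|
| Diffusion coefficient | $D_0$ | $pD_0$ |
| Decay rate | independent of $\omega_c$ | proportional to $\gamma\omega_c^2$, independent of $K$ |
| Tail amplitude | proportional to $e^{-D_0K^2/\omega_c}$ | positive, independent of $\gamma$ and $\omega_c$ |

The first integrals (25) suggest a physical reading. An exponential kernel acts as a weak spring joining the adsorbate to a slowly diffusing anchor at $y$. A running particle swings across many cells and follows the anchor, which diffuses with coefficient $D_0$. A trapped particle holds the anchor near its own well, and this accounts for the factor $p$. Such swings were seen in analogue simulations [6]. Release from the well requires energy diffusion, with coefficient $mk_BT|\dot\gamma(0^+)|s^2(E)$. On the timescale of release, the whole running region behaves as a single state of weight $p$. Boundaries that carry finite weight arise similarly in averaging problems with an ergodic component [22].

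These results affect how a kernel can be inferred from a line shape. With slow memory on a corrugated surface, the limiting amplitude at fixed $K$ carries no information about the kernel. If $V$ is known, however, $D$ determines the integral of the kernel, and the plateau value of $\Gamma$ determines its initial slope. For an exponential kernel, these two measurements fix both $\gamma$ and $\omega_c$.

## 4. Conclusions

We have obtained the long-time ISF of a GLE particle on a corrugated surface in the slow memory limit, uniformly in the momentum transfer. The line shape is governed by the energy diffusion problem (12), in which the running orbits enter as a boundary condition. Corrugation removes the exponential suppression of the tail amplitude and transfers the sensitivity to memory into the decay rate. The diffusion coefficient takes the closed form (31).

The result is asymptotic at fixed potential. We have not obtained a rate of convergence, and the limit does not commute with $V_b\to0$. The limiting line shape (15) does not describe times much shorter than $1/\eta$. Separable two-dimensional surfaces follow by multiplying one-dimensional line shapes, while non-separable surfaces remain open.
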